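\documentclass[12pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Modular functors from locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We attach to every locally compact quantum group a unitary modular functor on surfaces with boundary. It consists of Hilbert spaces with projective unitary actions of the mapping class groups, and its boundary labels are the tempered representations of the Drinfeld double. Composition of bordisms corresponds to Connes fusion. When the double is of type I, cutting along curves, separating or not, gives a direct integral over the Plancherel measure. No regularity or unimodularity is assumed.
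\end{abstract}

\section*{Introduction}

The Drinfeld double of a finite quantum group determines a \emph{modular functor} (\cite{RT}, \cite{Ly}). A surface whose boundary circles are labelled by representations of the double is given a vector space, on which its mapping class group acts. When the surface is cut along a closed curve, this space splits into a direct sum over the labels of the curve.

It is a long-standing problem to obtain such a structure from \emph{non-compact} quantum groups. The spaces should then be Hilbert spaces, the actions should be unitary, and the sum over labels should become a direct integral. This programme is set out by Teschner in \cite{Te}. The required cutting rule is known as the \emph{modular functor conjecture}: see \cite{FG} for quantum higher Teichm\"uller theory, and section 7 of \cite{Kim} for three-dimensional gravity.

So far, the problem has been approached one family at a time. The case of $SL(2,\mathbb{R})$ is treated in \cite{Te} by means of the quantum dilogarithm, and in \cite{BGKRX} by means of Liouville theory. An algebraic form of the conjecture for $PGL_n$ is proven in \cite{SS}. For the Lorentz group and for the groups $G\ltimes\mathfrak{g}^*$, see \cite{BNR} and \cite{MS}. There are also general algebraic constructions (\cite{MV}, \cite{MW}, \cite{Ye}), but these provide neither Hilbert spaces nor direct integrals.

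In this article we solve the problem, on surfaces with boundary, for the double of an \emph{arbitrary} locally compact quantum group $(M,\Delta)$. This covers the quantum $ax+b$ and $az+b$ groups, as well as the non-semi-regular examples of \cite{BSV}. Let $B$ be the reduced group C$^*$-algebra of the double, and $D$ its group von Neumann algebra. We prove the following.
\begin{enumerate}
\item Each marked surface $S$ (Definition \ref{defmarked}) has a Hilbert space $\Hs(S)$ with a projective unitary representation of its mapping class group (Theorem \ref{thmcoh}).
\item The space of the annulus is $\mathscr{L}^2(D)$, and its two boundary circles generate $D$ and $D'$ (Theorem \ref{thmann}).
\item Boundary circles can be labelled by arbitrary representations of $B$, as long as one circle in each component is left free. This gives spaces $\Hs(S;\lambda)$, again with mapping class group actions (Definition \ref{deflabel}).
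\item If $S'$ is sewn to the labelled circles of $S$, then $\Hs(S\cup S')$ is equivariantly isomorphic to $\Hs(S;\lambda)$, with $\lambda$ the representation on $\Hs(S')$ (Theorem \ref{thmsew}). If each component of $S'$ keeps a free circle, this holds without any hypothesis, and the result is the Connes fusion of $\Hs(S)$ and $\Hs(S')$. If $D$ is injective, it holds for all $S'$.
\item If $B$ is separable and of type I, cutting gives the direct integral predicted by the modular functor conjecture (Corollary \ref{corplan}).
\end{enumerate}
We do not treat closed surfaces. Nor do we compare our spaces with those of cluster quantization, so no claim is made about the conjecture of \cite{FG} itself.

We now describe the method. The four algebras $M,\widehat{M},M',\widehat{M}'$ are placed at the corners of a square. A surface is cut into squares, and an elementary change of the cutting is implemented by the multiplicative unitary. The operators along the boundary of a disc then generate a type I factor with trivial commutant. This forces all relations between the elementary changes except one, which holds because $M$ commutes with $M'$ and $\widehat{M}$ with $\widehat{M}'$. On the annulus, the boundary operators turn out to be the two regular corepresentations of a 2-cocycle twist of $M\otimes\widehat{M}$. The invariant weights of this twist replace the explicit spectral analysis which is needed in the known examples.

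The closest earlier work is that of Meusburger and Vo\ss\ \cite{MV}, who obtain mapping class group actions from pivotal Hopf monoids, using the chord slides of Bene \cite{Be}. Our elementary move is an operator algebraic form of their edge slide, and our boundary operators are modelled on those of Kitaev \cite{Kit}. The use of the pentagon equation to represent changes of cell decomposition is due to Kashaev \cite{Ka}. The symmetries of order two and three of a multiplicative unitary come from \cite{BS}, and two-coloured quadrangulations were studied by Mathews \cite{Ma}.

The paper is organized as follows. The first section contains the surface topology we need, for which the references are \cite{Ha} and \cite{Wa}. In the second section we construct $\Hs(S)$. In the third section we analyse the annulus, using the twisting theorem of \cite{DC}. Labels are introduced in the fourth section, and sewing is treated in the fifth.

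\bigskip
\noindent\qquad\textit{Preliminaries and notations}
\bigskip

Tensor products of C$^*$-algebras are minimal, and those of von Neumann algebras are spatial. We write $\mathrm{M}(\cdot)$ for multiplier algebras, $[\,\cdot\,]$ for norm closed linear spans and $\Sigma$ for the flip, and we use leg numbering. Representations are non-degenerate. We write $u\doteq v$ if $u$ and $v$ differ by a scalar of modulus one.

We fix a locally compact quantum group $(M,\Delta)$ in the sense of \cite{KV}, acting on $\Hs=\mathscr{L}^2(M)$, with dual $(\widehat{M},\widehat{\Delta})$. The reduced C$^*$-algebras are $A\subseteq M$ and $\widehat{A}\subseteq\widehat{M}$. The left regular corepresentation $W\in\mathrm{M}(A\otimes\widehat{A})$ satisfies
\[W_{12}W_{13}W_{23}=W_{23}W_{12},\qquad(\Delta\otimes\iota)(W)=W_{13}W_{23},\qquad(\iota\otimes\widehat{\Delta})(W)=W_{13}W_{12},\]
and its slices are dense in $A$ and $\widehat{A}$. The right regular corepresentation $V\in\widehat{M}'\otimes M$ satisfies $V(x\otimes1)V^*=\Delta(x)$, and its first leg generates $\widehat{M}'$. Either of $M,M'$ together with either of $\widehat{M},\widehat{M}'$ generates $B(\Hs)$.

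Let $J$ and $\widehat{J}$ be the modular conjugations, and put $U=J\widehat{J}$. Then $U^2$ is a scalar. We define
\[\pi_1(x)=x,\quad\pi_2(y)=y,\quad\pi_3(x)=UxU^*,\quad\pi_4(y)=UyU^*\qquad(x\in M,\ y\in\widehat{M}),\]
with images $M,\widehat{M},M',\widehat{M}'$. We will constantly use the following identities:
\begin{align}
W^*(1\otimes x)W&=\Delta(x),& W(1\otimes\pi_3(x))W^*&=(\iota\otimes\pi_3)\Delta^{\op}(x),\label{eqM}\\
W(y\otimes1)W^*&=\widehat{\Delta}^{\op}(y),& W^*(\pi_4(y)\otimes1)W&=(\pi_4\otimes\iota)\widehat{\Delta}(y).\label{eqMhat}
\end{align}
Those on the left are standard. Those on the right follow by conjugating with $\widehat{J}\otimes J$. Indeed, this conjugation sends $W$ to $W^*$, and the unitary antipodes $x\mapsto\widehat{J}x^*\widehat{J}$ and $y\mapsto Jy^*J$ reverse the comultiplications.

\section{Preliminaries on arc complexes}

\begin{Def}\label{defmarked}
A \emph{marked surface} is a compact oriented surface $S$ without closed components, with a non-empty finite set of marked points on each boundary circle, coloured alternately white and black. No component is allowed to be a \emph{bigon}, i.e.\ a disc with two marked points.
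\end{Def}

Homeomorphisms between marked surfaces preserve orientation and colours. The mapping class group $\Mod(S)$ consists of the isotopy classes of homeomorphisms which fix $\partial S$ pointwise. The marked points divide $\partial S$ into oriented \emph{edges}. A boundary circle is \emph{small} if it has exactly two marked points. A set $\Cc$ of small circles is \emph{admissible} if every component of $S$ has a boundary circle outside $\Cc$. We then call the members of $\Cc$ \emph{holes}.

Let $\Cc$ be admissible, possibly empty. An \emph{arc} is an embedded path through the interior of $S$, joining a white and a black point outside $\Cc$, and not isotopic to an edge. Let $\Kc(S,\Cc)$ be the simplicial complex whose simplices are the sets of isotopy classes of arcs which can be drawn with disjoint interiors. Cutting along a simplex $\sigma$ gives a marked surface $S_\sigma$, and the link of $\sigma$ is $\Kc(S_\sigma,\Cc)$. If $2l$ is the number of marked points outside $\Cc$, we put
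\[a(S,\Cc)=l-2\chi(S)-|\Cc|.\]
This number is additive over components, and drops by one upon cutting along an arc. We omit $\Cc$ from the notation when it is empty.

We will use the following theorem of Harer (\cite{Ha}, section 1; see also \cite{Wa}, section 4). Here $(-1)$-connected means non-empty.

\begin{Theorem}\label{thmharer}
Let $S$ be connected, of genus $g$ and with $r$ boundary circles. Then $\Kc(S,\Cc)$ is $(4g+2r-|\Cc|+l-6)$-connected, that is, $(a(S,\Cc)-2)$-connected.
\end{Theorem}

The complex of a disjoint union is a join, so $\Kc(S,\Cc)$ is $(a(S,\Cc)-2)$-connected for disconnected $S$ as well. For connected $S$ one has $a\geq0$, and the small values are as follows.
\begin{itemize}
\item $a=0$: the square, and the bigon with one hole, which we call a \emph{collar}.
\item $a=1$: the hexagon, the square with one hole, and the bigon with two holes.
\item $a=2$ and $\Cc=\emptyset$: the octagon, and the annulus with two small circles.
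\end{itemize}
Hence a maximal simplex has $a(S,\Cc)$ arcs, and cuts $S$ into squares and collars. For $\Cc=\emptyset$ we call it a \emph{quadrangulation}. A \emph{gallery} is a sequence of maximal simplices in which consecutive terms differ in one arc.

\begin{Cor}\label{corgal}
Any two maximal simplices of $\Kc(S,\Cc)$ are joined by a gallery.
\end{Cor}

\begin{proof}
This is clear for $a\leq1$. Let $a\geq2$. Two maximal simplices with a common arc $e$ are joined, by induction applied to $S_e$. The general case follows since $\Kc(S,\Cc)$ is connected.
\end{proof}

We now define the \emph{rotation} of an arc $e$, assuming that its two copies lie on different boundary circles of $S_e$. One copy ends in a white point $w$ of $S_e$, and the other in a black point $b$. Choose in $S_e$ a triangle with apex $w$, whose legs are the two edges at $w$ and whose base runs through the interior. Choose such a triangle at $b$ as well. In $S$, the two triangles form a quadrilateral with diagonal $e$. The other diagonal is the rotated arc $e^+$. Thus $e^+$ is obtained by sliding both ends of $e$ forward to the next marked point.

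There is a homeomorphism
\[h_e:S_e\rightarrow S_{e^+}\]
which is the identity outside the quadrilateral, and which sends each triangle to the new triangle with the same base. An arc in a simplex is rotated inside the surface cut along the remaining arcs. The rotation of an arc in a quadrangulation is called a \emph{flip}.

\begin{Lem}\label{lemrot}
\begin{enumerate}
\item In a connected surface with $a=1$, any two arcs are related by rotations and their inverses.
\item In the square with one hole, four rotations bring an arc back to itself, and the resulting homeomorphism of the collar is a Dehn twist or its inverse.
\end{enumerate}
\end{Lem}

\begin{proof}
The hexagon has three arcs, and the square with one hole has four. In both cases rotation permutes them cyclically. In the bigon with two holes every arc separates the holes. The powers of the half twist act transitively on such arcs, and rotation acts as a half twist.

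For the second statement, let $v_0,\ldots,v_3$ be the vertices of the square in positive order. Suppose that the collar first contains the edge $[v_0v_1]$. After $k$ rotations it contains $[v_kv_{k+1}]$. Choose a path $\gamma_0$ in the original collar from the hole to $v_0$, and let $\gamma_{n+1}$ be $\gamma_n$ followed by the next edge of that collar. Let $\gamma_n^{(k)}$ be the image of $\gamma_n$ after $k$ rotations.

The $k$-th rotation fixes the part of the collar inside a loop based at $v_k$. So up to homotopy,
\[\gamma_k^{(k)}=\gamma_k^{(k-1)}=\gamma_{k-1}^{(k-1)}\cdot[v_{k-1}v_k].\]
Hence $\gamma_4^{(4)}$ is $\gamma_0$ followed by one turn around the hole, which is $\gamma_2$. A homeomorphism of the collar sending $\gamma_4$ to $\gamma_2$ is a single twist.
\end{proof}

Our standard annulus is $\An=(\mathbb{R}/2\mathbb{Z})\times[0,1]$. Its circle $\partial_0$ carries the white point $w=(0,0)$ and the black point $b=(1,0)$. Its circle $\partial_1$ carries the white point $w'=(0,1)$ and the black point $b'=(1,1)$.

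The arcs of $\An$ are the segments $e_k$ from $(0,0)$ to $(k,1)$ and $f_k$ from $(1,0)$ to $(k+1,1)$, with $k$ odd. The disjoint pairs are $\{e_k,f_k\}$, $\{e_k,e_{k+2}\}$ and $\{f_k,f_{k+2}\}$. So $\Kc(\An)$ is an infinite ladder. Each rung $\{e_k,f_k\}$ cuts $\An$ into two squares, whose corners in positive order lie at
\begin{equation}\label{eqann}
P=(w,b,w',b'),\qquad Q=(w,b',w',b).
\end{equation}

\section{The Hilbert space of a marked surface}

Let $q$ be a quadrangulation of $S$. Number the corners of each square $1,2,3,4$ in positive order, starting at a white corner. Let $\Hs(q)$ be the tensor product of one copy of $\Hs$ for each square. If $c$ is the $i$-th corner of a square, let $\pi_c$ be $\pi_i$ acting on the corresponding factor. Each square has two numberings, and we pass between them by applying $U$ to its factor. This preserves all $\pi_c$, and is consistent up to scalars since $U^2\doteq1$.

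Put $W(c)=(\pi_c\otimes\iota)(W)$ for a white corner, and $W(c)=(\iota\otimes\pi_c)(W)$ for a black one. If $p$ is a marked point, list the corners $c_1,\ldots,c_k$ at $p$, beginning at the edge which leaves $p$ and ending at the edge which arrives at $p$. We call
\[W(p)=W(c_1)\cdots W(c_k)\]
the \emph{boundary operator} at $p$. Two corners at $p$ either lie in different squares or are opposite. So the $\pi_{c_i}$ commute, and $W(p)$ is a unitary corepresentation.

Suppose that $q'$ is obtained from $q$ by flipping $e$, and transport the numberings by $h_e$. The two copies of $e$ end in a white corner $c$ and a black corner $d$. These belong to different squares, as together they fill a hexagon. We put
\[T_{q'q}=(\pi_c\otimes\pi_d)(W):\Hs(q)\rightarrow\Hs(q'),\qquad T_{qq'}=T_{q'q}^*.\]
If two quadrangulations differ in one arc, exactly one of them is a flip of the other. So every gallery determines a unitary, up to a scalar.

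This section is mainly devoted to the following result.

\begin{Theorem}\label{thmcoh}
Up to a scalar, the unitary of a gallery depends only on its first and last term. It intertwines the boundary operators.
\end{Theorem}

We need two lemmas.

\begin{Lem}\label{lemhex}
The unitary of a flip intertwines the boundary operators.
\end{Lem}

\begin{proof}
First let $S$ be a hexagon $v_1,\ldots,v_6$ with $v_1$ white. The flip replaces the numbered squares $(v_1,v_2,v_3,v_4)$ and $(v_1,v_4,v_5,v_6)$ by $(v_5,v_2,v_3,v_4)$ and $(v_1,v_2,v_5,v_6)$. Its unitary is $W$. The boundary operators are obtained by applying the following representations to one leg of $W$:
\[\begin{array}{c|c|c}
&\textrm{before}&\textrm{after}\\ \hline
v_1&(\pi_1\otimes\pi_1)\Delta&1\otimes\pi_1\\
v_2&\pi_2\otimes1&(\pi_2\otimes\pi_2)\widehat{\Delta}^{\op}\\
v_3&\pi_3\otimes1&\pi_3\otimes1\\
v_4&(\pi_4\otimes\pi_2)\widehat{\Delta}&\pi_4\otimes1\\
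v_5&1\otimes\pi_3&(\pi_1\otimes\pi_3)\Delta^{\op}\\
v_6&1\otimes\pi_4&1\otimes\pi_4
\end{array}\]
Then $\Ad(W)$ carries the first column to the second, by (\ref{eqM}), (\ref{eqMhat}) and the fact that $W\in M\otimes\widehat{M}$.

In general, cut $S$ along all arcs except the flipped one. Each $W(p)$ is an ordered product of boundary operators of the resulting hexagon and of the other squares. The order is not affected by the flip, so the lemma follows.
\end{proof}

\begin{Lem}\label{lemirr}
If $S$ is a disc, the slices of the boundary operators generate $B(\Hs(q))$.
\end{Lem}

\begin{proof}
This holds for a square. If there is more than one square, some square has three sides on $\partial S$. Two adjacent corners of this square are the only corners at their marked points, so they generate all operators on its tensor factor. We can therefore cancel this square's contribution from the remaining boundary operators. What is left are the boundary operators of a smaller disc, and we conclude by induction.
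\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcoh}]
By Lemma \ref{lemhex}, it remains to show that a closed gallery gives a scalar. We use induction on $a(S)$. Flips in different components act on different tensor factors, so we may assume $S$ connected. If $S$ is a disc, the two lemmas give the result. So let $S$ be another surface, in which case $a(S)\geq2$.

Suppose that $q$ and $q'$ contain an arc $e$. By Corollary \ref{corgal} they are joined by a gallery all of whose terms contain $e$. By induction applied to $S_e$, its unitary $T^e_{q'q}$ is well-defined up to a scalar. If $q$ and $q'$ also share an arc $f$, we can choose a gallery which retains both arcs, and so $T^e_{q'q}\doteq T^f_{q'q}$.

Choose for each arc $e$ a quadrangulation $q_e$ containing it. For disjoint or equal arcs $e,f$, put
\[T_{fe}=T^f_{q_fq}\,T^e_{qq_e},\]
where $q$ contains $e$ and $f$. Up to a scalar, this is independent of $q$. For a 2-simplex $\{e,f,g\}$ we can use the same $q$ three times, whence $T_{gf}T_{fe}\doteq T_{ge}$. We thus obtain a projective representation of the fundamental group of $\Kc(S)$.

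Given a closed gallery $q_0,\ldots,q_n=q_0$, choose $e_i\in q_{i-1}\cap q_i$. The unitary of the gallery is conjugate, up to a scalar, to the image of the loop $e_1,\ldots,e_n,e_1$. So it suffices to show that the projective representation is trivial. For $a(S)\geq3$ this follows from Theorem \ref{thmharer}.

There remains the case $S=\An$. Start from a rung of the ladder, with its squares numbered as in (\ref{eqann}). One arc is flipped by means of the triangles at the corners $P_1$ and $Q_2$, and the other by means of those at $P_3$ and $Q_4$. These four half squares have disjoint interiors. Hence the two flips can be performed in either order, with the same numbered result. Their unitaries $W$ and $(\pi_3\otimes\pi_4)(W)$ commute. So the resulting 4-cycle of the ladder acts trivially. Its images under the powers of the Dehn twist are all the 4-cycles, and these generate the fundamental group.
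\end{proof}

\begin{Def}
We denote by $\Hs(S)$ any of the spaces $\Hs(q)$, these being identified with each other, up to scalars, by Corollary \ref{corgal} and Theorem \ref{thmcoh}.
\end{Def}

A homeomorphism $f:S\rightarrow S'$ transports numbered quadrangulations and flips. It therefore gives a unitary $\Hs(f):\Hs(S)\rightarrow\Hs(S')$, which intertwines the boundary operators, depends only on the isotopy class of $f$, and satisfies $\Hs(fg)\doteq\Hs(f)\Hs(g)$. In particular, $\Mod(S)$ has a projective unitary representation on $\Hs(S)$.

Disjoint unions give tensor products. Moreover, for each simplex $\sigma$, the quadrangulations containing $\sigma$ provide a \emph{cutting isomorphism} $\Hs(S)\cong\Hs(S_\sigma)$. These isomorphisms are compatible with homeomorphisms and with further cutting. Under them, $W(p)$ becomes the ordered product of the boundary operators at the copies of $p$.

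We end this section by computing the effect of a general rotation.

\begin{Prop}\label{proprot}
Let $e$, $w$ and $b$ be as in the definition of a rotation. Assume that $w$ and $b$ lie in different components of $S_e$, or else that their circles are both small. Suppose that $\rho$ is a representation of $A\otimes\widehat{A}$ on $\Hs(S_e)$ whose restrictions $\rho_w,\rho_b$ satisfy
\[(\rho_w\otimes\iota)(W)=W(w),\qquad(\iota\otimes\rho_b)(W)=W(b).\]
Then the composition
\[\Hs(S_e)\cong\Hs(S)\cong\Hs(S_{e^+})\xrightarrow{\ \Hs(h_e)^*\ }\Hs(S_e)\]
equals $\rho(W)$ up to a scalar.
\end{Prop}

\begin{proof}
The boundary operators determine $\rho$, so we may use any quadrangulation of $S_e$.

Suppose first that the components differ. Let $c_1,\ldots,c_k$ be the corners at $w$, and $d_1,\ldots,d_m$ those at $b$. Each corner is the apex of a half square. In $S$, these triangles are glued along their legs into a chain
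\[c_1,\ldots,c_k,d_m,\ldots,d_1,\]
with $e$ between $c_k$ and $d_m$. Flipping the arc between a neighbouring pair $c_i,d_j$ interchanges the two triangles in the chain and leaves their bases in place. Move first $d_m$ past all the $c_i$, then $d_{m-1}$, and so on. After $km$ flips the chain reads
\[d_m,\ldots,d_1,c_1,\ldots,c_k.\]
The arc between $d_1$ and $c_1$ is $e^+$. Nothing has changed outside the chain, so the new quadrangulation is the image of the old one under $h_e$. The product of the flips, with indices increasing from left to right, is
\[\prod_{j=1}^m\prod_{i=1}^k(\pi_{c_i}\otimes\pi_{d_j})(W)=\prod_{j=1}^m(\rho_w\otimes\pi_{d_j})(W)=(\rho_w\otimes\iota)(W(b))=\rho(W).\]

Now suppose that $w$ and $b$ lie on two small circles of the same component. Cut along an arc joining the two other marked points of these circles. The circles merge into one with six marked points, on which $w$ and $b$ are opposite. Divide it into two paths of three edges, one having $w$ and the other having $b$ as an interior point. Each path bounds a square, and we extend these two squares to a quadrangulation. Then $w$ and $b$ are single corners of different squares. The rotation is now a flip, whose unitary is $\rho(W)$ by definition.
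\end{proof}

\section{The annulus and the Drinfeld double}

Put $L=M\otimes\widehat{M}$, and define
\[\Delta_L(x\otimes y)=W_{32}\,\Delta(x)_{13}\widehat{\Delta}(y)_{24}\,W_{32}^*\in L\otimes L.\]
This is the product comultiplication twisted by $\Omega=W_{32}$. For the product comultiplication, the 2-cocycle identity for $\Omega$ reads
\[W_{32}\,W_{54}W_{52}=W_{54}\,W_{32}W_{52},\]
which is true. By the theorem of De Commer \cite{DC}, the twist of a locally compact quantum group by a unitary 2-cocycle is a locally compact quantum group. So $(L,\Delta_L)$ is one. It is the \emph{Drinfeld double} of $(M,\Delta)$, constructed earlier by other means in \cite{Ya} and \cite{BV}. We write $D=\widehat{L}$, and $B\subseteq D$ for the reduced C$^*$-algebra of $\widehat{L}$. The regular corepresentations of $L$ are $W_L$ and $V_L$.

If $c$ is a small circle of a marked surface $S$, with white point $w_c$ and black point $b_c$, we put
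\[\X(c)=W(b_c)W(w_c)^*\in M\otimes\widehat{M}\otimes B(\Hs(S)),\]
where each leg is placed in the factor to which it belongs.

\begin{Theorem}\label{thmann}
There are normal representations $\lambda_0,\lambda_1$ of $D$ on $\Hs(\An)$ such that $(\iota\otimes\lambda_i)(W_L)=\X(\partial_i)$. Each of them is unitarily equivalent to the standard representation, and $\lambda_1(D)=\lambda_0(D)'$.
\end{Theorem}

We first prove a uniqueness result of Stone--von Neumann type.

\begin{Lem}\label{lemsvn}
Let $\pi,\pi'$ be commuting normal representations of $L$ on a Hilbert space $\Ks$. Let $X\in L\otimes B(\Ks)$ be a unitary with $(\Delta_L\otimes\iota)(X)=X_{13}X_{23}$ and
\[X^*(1\otimes\pi(z))X=(\iota\otimes\pi)\Delta_L(z),\qquad X(1\otimes\pi'(z))X^*=(\iota\otimes\pi')\Delta_L^{\op}(z)\]
for $z\in L$. If $\pi(L)$ and the slices of $X$ generate $B(\Ks)$, then the pair $(\pi,X)$ is unitarily equivalent to the pair $(\iota,W_L)$ on $\mathscr{L}^2(L)$.
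\end{Lem}

\begin{proof}
We work on $\mathscr{L}^2(L)\otimes\Ks$. The unitary $X\cdot(\iota\otimes\pi)(V_L)$ conjugates $z\otimes1$ into $1\otimes\pi(z)$. It conjugates $W_{L,12}$ into $W_{L,12}X_{13}$, since the first leg of $V_L$ lies in $\widehat{L}'$ and $X$ is a corepresentation.

Next, put $Z=\Sigma(\pi'\otimes\iota)(W_L)\Sigma$. It commutes with $1\otimes\pi(L)$. The relation for $\pi'$ gives $X_{13}Z_{23}X_{13}^*=Z_{23}W_{L,12}$, that is,
\[Z_{23}W_{L,12}X_{13}Z_{23}^*=X_{13}.\]
So a multiple of $(\iota,W_L)$ is equivalent to a multiple of $(\pi,X)$. Both pairs are irreducible, hence they are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmann}]
We use the quadrangulation (\ref{eqann}). We work in $M\otimes\widehat{M}\otimes B(\Hs)\otimes B(\Hs)$, with legs 3 and 4 belonging to $P$ and $Q$. A prime on a leg number means that $\Ad(U)$ has been applied to that leg. Then $\X(\partial_0)=XY$, where
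\[X=W(b)=W_{14'}W_{13},\qquad Y=W(w)^*=W_{42}^*W_{32}^*.\]
Further,
\[\X(\partial_1)=W_{14}W_{13'}W_{4'2}^*W_{3'2}^*\]
is obtained from $\X(\partial_0)$ by applying $\Ad(U\otimes U)$ to the last two legs.

We claim that $\X(\partial_0)$ is a corepresentation of $(L,\Delta_L)$. The pentagon equation gives $W_{32}^*W_{13}W_{12}=W_{13}W_{32}^*$. The second identity of (\ref{eqMhat}) gives $W_{42}^*W_{14'}=W_{12}W_{14'}W_{42}^*$. Hence
\[YXW_{12}=(W_{42}^*W_{14'})(W_{32}^*W_{13}W_{12})=W_{12}XY.\]
Indicate the two copies of $L$ in $L\otimes L$ by superscripts. The last identity says that $\Omega X^{(2)}Y^{(1)}\Omega^*=Y^{(1)}X^{(2)}$. Therefore
\[(\Delta_L\otimes\iota)(XY)=X^{(1)}\,\Omega X^{(2)}Y^{(1)}\Omega^*\,Y^{(2)}=X^{(1)}Y^{(1)}X^{(2)}Y^{(2)},\]
which proves the claim.

Let $L$ act on legs 3 and 4 in the natural way. For $z=x\otimes y$, the identities (\ref{eqM}) and (\ref{eqMhat}) give
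\begin{align}
\X(\partial_0)^*(1\otimes z)\X(\partial_0)&=W_{32}\,\Delta(x)_{13}\widehat{\Delta}(y)_{24}\,W_{32}^*=\Delta_L(z),\notag\\
\X(\partial_1)(1\otimes z)\X(\partial_1)^*&=W_{14}\,\Delta(x)_{31}\widehat{\Delta}(y)_{42}\,W_{14}^*=\Delta_L^{\op}(z).\label{eqright}
\end{align}
So the relations of Lemma \ref{lemsvn} hold for $\X(\partial_0)$, with $\pi=\iota$ and $\pi'=\Ad(U\otimes U)$.

The slices of $\X(\partial_0)$ generate the same von Neumann algebra as $\Delta(M)$ and $(\pi_2\otimes\pi_4)\widehat{\Delta}(\widehat{M})$. Adjoin $L$ to it. Since $W\in L$, we obtain $1\otimes M$, hence $1\otimes B(\Hs)$. From $X$ we then obtain $\widehat{M}\otimes1$, hence all operators. By the lemma, we may identify $\Hs(\An)$ with $\mathscr{L}^2(L)$ as an $L$-module, in such a way that $\X(\partial_0)=W_L$. This defines $\lambda_0$, and we put $\lambda_1=\Ad(U\otimes U)\circ\lambda_0$.

The images of $\lambda_0$ and $\lambda_1$ commute. For $w,w'$ and for $b,b'$ this is clear, as opposite corners commute. For $w$ and $b'$, the two algebras are $W^*(1\otimes M)W$ and $W^*(\widehat{M}'\otimes1)W$. The case of $w'$ and $b$ follows by applying $\Ad(U\otimes U)$.

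Thus $\X(\partial_1)\in L\otimes\widehat{L}'$. The unitary $\Sigma V_L\Sigma$ lies in the same algebra and also satisfies (\ref{eqright}). So
\[(\Sigma V_L\Sigma)^*\,\X(\partial_1)\in L\otimes(L'\cap\widehat{L}')=L\otimes1.\]
It follows that $\X(\partial_1)$ and $\Sigma V_L\Sigma$ have the same slices in their second leg, and $\lambda_1(D)=\widehat{L}'$.
\end{proof}

From now on we identify $D$ with $\lambda_0(D)$. Put $j=(\pi_1\otimes\pi_1)\Delta$ and $\widehat{\jmath}=(\pi_2\otimes\pi_4)\widehat{\Delta}$. Slicing $W_L=XY$ and taking adjoints, we get
\[B=[\,\widehat{\jmath}(\widehat{A})j(A)]=[\,j(A)\widehat{\jmath}(\widehat{A})].\]
So $j:A\rightarrow\mathrm{M}(B)$ and $\widehat{\jmath}:\widehat{A}\rightarrow\mathrm{M}(B)$ are non-degenerate $^*$-homomorphisms.

\section{Labelling the boundary circles}

Let $\Cc$ be an admissible set of circles of $S$. A \emph{chart} $t$ of $(S,\Cc)$ consists of a maximal simplex of $\Kc(S,\Cc)$, a numbering of its squares, and for each collar an isotopy class of identifications with $\An$ sending the hole to $\partial_0$. Let $\Hs_t$ be the tensor product of one copy of $\Hs$ for each square, with $\Hs_t=\mathbb{C}$ if there are no squares. Cutting gives
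\begin{equation}\label{eqchart}
\Hs(S)\cong\Hs(\An)^{\otimes\Cc}\otimes\Hs_t.
\end{equation}

\begin{Def}
A set $\Cc$ of small circles of $S$, admissible or not, is \emph{tempered} if there is a representation $\lambda_S$ of $B^{\otimes\Cc}$ on $\Hs(S)$ whose restriction $\lambda_c$ to the factor $c$ satisfies $(\iota\otimes\lambda_c)(W_L)=\X(c)$ for each $c\in\Cc$.
\end{Def}

Such a representation is unique, and it satisfies
\begin{equation}\label{eqtemp}
(\lambda_c\circ j\otimes\iota)(W)=W(w_c),\qquad(\iota\otimes\lambda_c\circ\widehat{\jmath}\,)(W)=W(b_c).
\end{equation}
Indeed, comparing legs in the two factorizations of $\X(c)$ shows that the factors differ by a unitary on $\Hs(S)$ alone. This unitary equals $1$, because all the factors are corepresentations.

\begin{Prop}\label{proptemp}
\begin{enumerate}
\item An admissible set $\Cc$ is tempered, and $\lambda_S$ extends to a normal representation of $D^{\otimes\Cc}$.
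\item If $D$ is injective, every set of small circles is tempered.
\end{enumerate}
\end{Prop}

\begin{proof}
For the first statement, take $\lambda_S=\lambda_0^{\otimes\Cc}\otimes1$ in (\ref{eqchart}).

For the second, we may assume that $S$ is connected and that $\Cc$ contains all its boundary circles. Suppose first that $|\Cc|\geq2$, and choose $c\in\Cc$. Both $\{c\}$ and $\Cc\setminus\{c\}$ are admissible, so they give normal representations. These commute. For in a chart for $\Cc\setminus\{c\}$, the boundary operators of $c$ are built from corners of squares and from circles $\partial_1$. An injective von Neumann algebra is semidiscrete, so the product of a normal representation of $D$ with any commuting representation is continuous for the minimal norm (\cite{BO}, sections 3.8 and 9.3). This gives $\lambda_S$.

Suppose now that $S$ has a single circle $c$, and genus $g\geq1$. We can obtain $S$ from $g$ copies of $\An$, with boundary circles $c_1,\ldots,c_{2g}$, by gluing an edge of $c_i$ to an edge of $c_{i+1}$ for $1\leq i<2g$. The circles are met in opposite orders at the black and at the white point. So, for a suitable numbering,
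\[\X(c)=W(b_{c_1})\cdots W(b_{c_{2g}})\,W(w_{c_1})^*\cdots W(w_{c_{2g}})^*=\X(c_1)\cdots\X(c_{2g}).\]
By the previous case, the annuli give a representation of $B^{\otimes2g}$. Composing it with the iterated opposite comultiplication $B\rightarrow\mathrm{M}(B^{\otimes2g})$ gives $\lambda_S$.
\end{proof}

Let $\Cc$ be admissible in $S$. A \emph{filling} of $(S,\Cc)$ consists of a marked surface $S'$, a tempered set of small circles of $S'$, and an identification of these circles with those of $\Cc$ which reverses orientation and preserves colours. We write $S\cup S'$ for the sewn surface, in which the marked points on the seams are erased.

The arcs of a chart $t$ cut $S\cup S'$ into the squares of $t$ and the surface $S'$ with copies of $\An$ attached. Absorbing these copies along the intervals of $\An$, we obtain a unitary
\[\Phi_t:\Hs(S\cup S')\rightarrow\Hs(S')\otimes\Hs_t.\]
The next proposition says that a change of chart is given by one formula for all fillings.

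\begin{Prop}\label{propchart}
For any two charts $t,t'$ of $(S,\Cc)$, there is a unitary of Hilbert $B^{\otimes\Cc}$-modules
\[u_{t't}:B^{\otimes\Cc}\otimes\Hs_t\rightarrow B^{\otimes\Cc}\otimes\Hs_{t'}\]
such that $\Phi_{t'}\Phi_t^*\doteq(\lambda_{S'}\otimes\iota)(u_{t't})$ for every filling $S'$. It is unique up to a scalar, and $u_{t''t'}u_{t't}\doteq u_{t''t}$.
\end{Prop}

\begin{proof}
If we fill each hole with its own annulus, then $\lambda_{S'}$ is faithful. So uniqueness and the last identity will follow from existence. By Corollary \ref{corgal} and Lemma \ref{lemrot}, it is enough to prove existence in three cases.

If $t'$ is obtained by renumbering a square, we let $u_{t't}$ be $U$ on the corresponding factor.

Suppose that $t'$ is obtained by rotating an arc $e$ of $t$, the other data being transported by $h_e$. The two copies of $e$ lie in different pieces, each of which is a square or a collar. Define
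\[\rho:A\otimes\widehat{A}\rightarrow\mathrm{M}(B^{\otimes\Cc}\otimes B_0(\Hs_t)),\]
where $B_0$ denotes the compact operators, as follows. If the white endpoint $w$ is a corner of a square, use on $A$ the representation of that corner. If it lies on a collar, use $j$ in the factor of that collar. Define $\rho$ on $\widehat{A}$ in the same way, using the black endpoint $b$ and $\widehat{\jmath}$. Put $u_{t't}=\rho(W)$.

Now let $S'$ be a filling, and cut $S\cup S'$ along the arcs of $t$. Then $w$ and $b$ lie either in different components, or on two different small circles of $S'$. By (\ref{eqtemp}), Proposition \ref{proprot} applies to $(\lambda_{S'}\otimes\iota)\circ\rho$, and gives the required formula.

Finally, suppose that $t'$ is obtained by changing the identification of one collar by a Dehn twist. Apply the first two cases to the four rotations of Lemma \ref{lemrot}, followed by a renumbering of the square if necessary. We find a unitary $v\in\mathrm{M}(B\otimes B_0(\Hs))$ with the following property. Whenever $c$ is a tempered small circle of a marked surface $S'$, and $\tau_c$ is the Dehn twist parallel to $c$, we have
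\[(\lambda_c\otimes\iota)(v)\doteq\Hs(\tau_c)\otimes1.\]
Taking $S'=\An$ shows that $v=\theta\otimes1$ for a unitary $\theta\in\mathrm{M}(B)$. Hence $\lambda_c(\theta)\doteq\Hs(\tau_c)$ in general. So we can let $u_{t't}$ be $\theta^{\pm1}$ in the factor of the collar.
\end{proof}

\begin{Def}\label{deflabel}
Let $\Cc$ be admissible, and let $\lambda$ be any representation of $B^{\otimes\Cc}$ on a Hilbert space $\Ks$. We denote by $\Hs(S;\lambda)$ any of the spaces $\Ks\otimes\Hs_t$, these being identified with each other, up to scalars, by the unitaries $(\lambda\otimes\iota)(u_{t't})$.
\end{Def}

A mapping class $f$ sends a chart $t$ to a chart $f(t)$, and identifies $\Hs_t$ with $\Hs_{f(t)}$. By uniqueness, $u_{f(t')f(t)}\doteq u_{t't}$ under these identifications. Hence $\Mod(S)$ has a projective unitary representation on $\Hs(S;\lambda)$. In the chart $t$ it is given by
\begin{equation}\label{eqaction}
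f\mapsto(\lambda\otimes\iota)(u_{t,f(t)}).
\end{equation}

\noindent\textit{Remark:} Let $S$ be the bigon with two holes, labelled by representations $\pi$ and $\pi'$ of $B$. There are no squares, so $\Hs(S;\pi\otimes\pi')$ is the tensor product of the two representation spaces. By the proof above, the half twist acts as the unitary $R$-matrix $(j\otimes\widehat{\jmath}\,)(W)$ of the double. So we recover the usual braiding.

\section{Sewing and the Plancherel decomposition}

\begin{Theorem}\label{thmsew}
Let $\Cc$ be an admissible set of circles of $S$, sewn to a set $\Cc'$ of small circles of a marked surface $S'$. Assume that $\Cc'$ is admissible, or that $D$ is injective. Then there is a unitary
\[\Hs(S\cup S')\cong\Hs(S;\lambda_{S'}),\]
canonical up to a scalar, which intertwines the projective actions of $\Mod(S)\times\Mod(S')$.

If $\Cc'$ is admissible, the right hand side is the Connes fusion of $\Hs(S)$ and $\Hs(S')$ over $D^{\otimes\Cc}$.
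\end{Theorem}

In the last statement, the right module structure on $\Hs(S)$ is the one prescribed by the annulus. Namely, we identify $(\Hs(\An),\lambda_1)$ with the standard representation of $D$. By Theorem \ref{thmann}, the circle $\partial_0$ then acts as right multiplication. This gives an anti-automorphism of $D$, which turns $\lambda_S$ into a right action.

\begin{proof}
By Proposition \ref{proptemp}, $S'$ is a filling. By Proposition \ref{propchart}, the unitaries $\Phi_t$ define a single unitary onto $\Hs(S;\lambda_{S'})$, up to a scalar.

Cutting is compatible with homeomorphisms. So for $f\in\Mod(S)$ and $f'\in\Mod(S')$ we have
\[\Phi_{f(t)}\,\Hs(f\cup f')\doteq(\Hs(f')\otimes1)\,\Phi_t.\]
As $\Hs(f')$ commutes with the boundary operators of $S'$, it commutes with $\lambda_{S'}$ and hence acts on $\Hs(S;\lambda_{S'})$. The formula above is then the asserted equivariance.

For the last statement, first fill each hole with a copy of $\An$, attached along $\partial_1$. This does not change $S$. Hence $\Hs(S)$ is presented by the right modules $\mathscr{L}^2(D^{\otimes\Cc})\otimes\Hs_t$, with changes of chart given by left multiplication by $u_{t't}$. If $\Cc'$ is admissible, $\lambda_{S'}$ is normal. Fusing with $\Hs(S')$ then replaces these modules by $\Hs(S')\otimes\Hs_t$, and the changes of chart by $(\lambda_{S'}\otimes\iota)(u_{t't})$. This is the definition of $\Hs(S;\lambda_{S'})$.
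\end{proof}

Suppose now that $B$ is separable and of type I. Let $\mu$ be a measure in the Plancherel class on the spectrum $\widehat{B}$, so that
\[\Hs(\An)=\int^\oplus_{\widehat{B}}\Hs_\pi\otimes\overline{\Hs_\pi}\,d\mu(\pi),\qquad\lambda_0=\int^\oplus_{\widehat{B}}\pi\otimes1\,d\mu(\pi).\]
By Theorem \ref{thmann}, the image of $\lambda_1$ generates the commutant of $\lambda_0$. Hence
\[\lambda_1=\int^\oplus_{\widehat{B}}1\otimes\pi^\vee\,d\mu(\pi),\]
where $\pi^\vee$ is an irreducible representation of $B$ on $\overline{\Hs_\pi}$ for almost every $\pi$. We call it the \emph{dual label} of $\pi$.

\begin{Cor}\label{corplan}
Let $B$ be separable and of type I. Let $S$ be obtained by cutting a marked surface $T$ along $k$ disjoint simple closed curves, each provided with one white and one black point. Assume that every component of $S$ contains a boundary circle of $T$. Then there is a unitary
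\[\Hs(T)\cong\int^\oplus_{\widehat{B}^k}\Hs(S;\pi_1\otimes\pi_1^\vee\otimes\cdots\otimes\pi_k\otimes\pi_k^\vee)\,d\mu(\pi_1)\cdots d\mu(\pi_k),\]
under which $\Mod(S)$ acts, up to scalars, as the direct integral of its actions on the fibers.
\end{Cor}

\begin{proof}
We have $T\cong S\cup S'$, where $S'$ consists of $k$ annuli, each sewn along both of its circles. Since $D$ is of type I, it is injective, and Theorem \ref{thmsew} applies. The representation $\lambda_{S'}$ is the direct integral of the representations $\pi_1\otimes\pi_1^\vee\otimes\cdots\otimes\pi_k\otimes\pi_k^\vee$. Tensoring with $\Hs_t$ for a fixed chart $t$ gives the decomposition of $\Hs(T)$. By (\ref{eqaction}), a mapping class acts through a multiplier which does not depend on the label. So its action decomposes as stated.
\end{proof}

\end{document}
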